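\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MA}{\mathbf{MA}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\Clop}{Clop}
\DeclareMathOperator{\dom}{dom}

\newtheoremstyle{numberfirst}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
 {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{#3}}
\theoremstyle{numberfirst}

\newtheorem{ques}{Question}[section]
\newtheorem{lemma}[ques]{Lemma}
\newtheorem{thm}[ques]{Theorem}

\title{Reversible filters of prescribed topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A filter on $\omega$ determines both a countable space with one non-isolated point and a closed subset of $\omega^*$. The filter is reversible if all continuous self-bijections of the countable space are homeomorphisms. We show that every infinite closed subspace of $\beta\omega$ has a copy in $\omega^*$ whose filter is not reversible, and that every closed weak $P$-set of $\omega^*$ is homeomorphic to a weak $P$-set whose filter is reversible. This removes extremal disconnectedness from two theorems of Dow and Hern\'andez-Guti\'errez. If $\cc<\aleph_\omega$, then every closed subspace of $\beta\omega$ has a copy of the second kind. We also answer the question of these authors about filters generated by towers.
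\end{abstract}

\maketitle

\section{Introduction}

Following Rajagopalan and Wilansky \cite{RW}, a space is called reversible when each continuous bijection from the space to itself has a continuous inverse. For a filter $\filt$ on $\omega$, let $\xi(\filt)$ be the space obtained by adding to the discrete space $\omega$ one point whose neighborhoods trace $\filt$ on $\omega$. The filter is called reversible when $\xi(\filt)$ is. The ultrafilters that extend $\filt$ form a closed subset $K_\filt$ of $\omega^*=\beta\omega\setminus\omega$.

Dow and Hern\'andez-Guti\'errez \cite{DH} asked which spaces occur as $K_\filt$ for reversible $\filt$, which occur for non-reversible $\filt$, and what happens when $K_\filt$ is required to be a weak $P$-set. They realized every closed subspace of $\beta\omega$ by a reversible filter. Their other realization theorems are about extremally disconnected (ED) spaces. They obtained non-reversible filters for infinite compact ED spaces of weight $\leq\cc$, and reversible filters with $K_\filt$ a weak $P$-set for ED continuous images of $\omega^*$. Under Martin's axiom ($\MA$) they obtained reversible filters generated by towers for separable compact ED spaces, and they asked whether separability is needed.

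More is known about weak $P$-sets if reversibility is ignored. Every compact ED space of weight $\leq\cc$ embeds in $\omega^*$ as a weak $P$-set (\cite{simon}, \cite{DvM}). Building on \cite{dow-copy}, Dow and van Mill \cite{DvM} found a nowhere dense weak $P$-set homeomorphic to $\omega^*$. Under CH every closed subspace of $\beta\omega$ embeds as a nowhere dense $P$-set \cite{BFM}. See \cite{HvM} for a survey of related problems.

We prove the following. The first four results are theorems of ZFC.

\begin{itemize}
\item A closed subspace of $\beta\omega$ is homeomorphic to $K_\filt$ for some non-reversible $\filt$ if and only if it is infinite. (Theorem \ref{nonrev})
\item A compact ED space of weight $\leq\cc$ is homeomorphic to a weak $P$-set $K_\filt$ with $\filt$ non-reversible if and only if it is homeomorphic to a proper weak $P$-set of itself. (Theorem \ref{nonrevweak})
\item Every closed weak $P$-set of $\omega^*$ is homeomorphic to a weak $P$-set $K_\filt$ such that $\filt$ and all filters extending it are reversible. (Theorem \ref{main})
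\item The same conclusion holds for every closed subset of $\omega^*$ that has a neighborhood base of size $<\aleph_\omega$. In particular, if $\cc<\aleph_\omega$, it holds for all closed subspaces of $\beta\omega$. (Theorem \ref{main})
\item If $\pp=\cc$, every compact ED space of weight $\leq\cc$ is homeomorphic to $K_\filt$ for a filter $\filt$ that is generated by a tower of height $\cc$ and has only reversible extensions. Under CH this is true of all closed subspaces of $\beta\omega$. (Theorem \ref{tower})
\end{itemize}

The classes of spaces in the first and third results cannot be enlarged. The fourth result strengthens the known embedding theorems even apart from reversibility: its special case for the closed set $\omega^*$ already gives a nowhere dense weak $P$-set copy of $\omega^*$, as in \cite{DvM}. The fifth answers \cite[Question 5.3]{DH} affirmatively. Two cases that we do not settle are recorded as Questions \ref{q1} and \ref{q2}.

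\section{Preliminaries}

Spaces are Tychonoff, and the spaces we want to realize are non-empty. Filters on $\omega$ are proper and contain the cofinite sets. For $A\subset\omega$ we write $A^*=\{p\in\omega^*:A\in p\}$. Each non-empty closed $K\subset\omega^*$ equals $K_\filt$ for $\filt=\{A:K\subset A^*\}$, which we call the filter of $K$. A permutation $f$ of $\omega$ induces an autohomeomorphism $f^*$ of $\omega^*$. The algebra of clopen subsets of $Y$ is $\Clop(Y)$. Reversibility will always be tested by the following criterion.

\begin{lemma}\cite[Lemma 2.3]{DH}\label{criterion}
A filter $\filt$ fails to be reversible exactly when $f^*[K_\filt]\subsetneq K_\filt$ for some permutation $f$ of $\omega$.
\end{lemma}

Say that $K\subset\omega^*$ \emph{has distinct types} if $f^*(p)\neq q$ for all distinct $p,q\in K$ and all permutations $f$. If $K_\filt$ has distinct types, then by Lemma \ref{criterion} every filter $\G\supset\filt$ is reversible, because $f^*[K_\G]\subset K_\G$ forces $f^*$ to be the identity on $K_\G$. Moreover, $K_\filt$ is then nowhere dense, since any two disjoint infinite sets are interchanged by some permutation.

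Our reference for $\beta\omega$ is \cite{vM}. We use the following standard facts. Closed subspaces of compact ED spaces are $F$-spaces, so their disjoint cozero sets have disjoint closures. A compact ED space is the \v Cech-Stone compactification of each of its dense subspaces. An irreducible map from a compact space onto an ED space is a homeomorphism.

A \emph{weak $P$-set} of $Y$ is a closed set $K$ such that $\cl{D}\cap K=\emptyset$ for all countable $D\subset Y\setminus K$. Clopen sets are examples. A weak $P$-set $K$ of a weak $P$-set $L$ of $Y$ is a weak $P$-set of $Y$, as one sees by treating $D\cap L$ and $D\setminus L$ separately. We use this transitivity freely. The next theorem is also a special case of Lemma \ref{kunen}, whose proof does not depend on it.

\begin{thm}(\cite{simon}, \cite{DvM})\label{EDweak}
Every compact ED space of weight $\leq\cc$ is homeomorphic to a weak $P$-set of $\omega^*$.
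\end{thm}

The last two lemmas of this section are well known.

\begin{lemma}\label{lindelof}
Let $Y$ be a compact, $0$-dimensional $F$-space.
\begin{itemize}
\item[(a)] If $S_0,S_1\subset Y$ are Lindel\"of and each misses the closure of the other, then $\cl{S_0}\cap\cl{S_1}=\emptyset$.
\item[(b)] If $S\subset Y$ is Lindel\"of and is a union of weak $P$-sets of $Y$, then $\cl{S}$ is a weak $P$-set of $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), cover $S_i$ by clopen sets $U^i_n$, $n<\omega$, that miss $S_{1-i}$. The two sets $\bigcup_n(U^i_n\setminus\bigcup_{k\leq n}U^{1-i}_k)$ are disjoint cozero sets containing $S_0$ and $S_1$, respectively. For (b), if a countable set $D$ misses $\cl{S}$, then $\cl{D}$ misses $S$, and (a) applies.
\end{proof}

\begin{lemma}\label{glue}
Let $\{A_n:n<\omega\}$ be pairwise disjoint infinite subsets of $\omega$ and let $h_n:Y_n\to A_n^*$ be embeddings of compact spaces. Then the maps $h_n$ have a common extension to an embedding $h:\beta(\bigoplus_nY_n)\to\omega^*$. If all the sets $h_n[Y_n]$ are weak $P$-sets, then so is the range of $h$.
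\end{lemma}
\begin{proof}
The set $S=\bigcup_nh_n[Y_n]$ is a copy of $\bigoplus_nY_n$. Given a continuous function $S\to[0,1]$, extend its restriction to $h_n[Y_n]$ over $\beta A_n$ for each $n$. Combining the resulting functions on the sets $A_n$, we get a function $\omega\to[0,1]$ whose extension to $\beta\omega$ extends the given one. So $\cl{S}=\beta S$. The last assertion follows from Lemma \ref{lindelof}(b).
\end{proof}

\section{Non-reversible filters}

By \cite[Theorem 3.2]{DH}, a reversible filter exists for each closed subspace of $\beta\omega$. So what remains of the first problem of \cite{DH} is the following.\vskip10pt

\begin{quote}
Which closed subspaces of $\beta\omega$ have a copy in $\omega^*$ whose filter is not reversible?
\end{quote}\vskip10pt

As in \cite[Theorem 3.5]{DH}, we combine a direct limit with a shift. The difference is that we realize a prescribed self-map of an ED space by a permutation. We can then restrict to closed invariant subspaces, which need not be ED. The first lemma is a variant of \cite[Lemma 3.3]{DH} that keeps track of weak $P$-sets.

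\begin{lemma}\label{limit}
For $n<\omega$, let $C_n$ be a non-empty compact ED space of weight $\leq\cc$ and let $g_n:C_n\to C_{n+1}$ be an embedding. There are a compact ED space $T$ of weight $\leq\cc$ and embeddings $i_n:C_n\to T$ with $i_{n+1}\circ g_n=i_n$. If each $g_n[C_n]$ is a weak $P$-set of $C_{n+1}$, then each $i_n[C_n]$ is a weak $P$-set of $T$.
\end{lemma}
\begin{proof}
Define an endomorphism $\Phi$ of the complete Boolean algebra $\prod_n\Clop(C_n)$ by $\Phi(b)_n=g_n^{-1}[b_{n+1}]$. The fixed points of $\Phi$ form a subalgebra $\mathbb{B}$ of size $\leq\cc$. By Tarski's theorem \cite{tarski}, the fixed points of a monotone self-map of a complete lattice form a complete lattice. So the Stone space $T$ of $\mathbb{B}$ is ED.

Every clopen subset of $C_n$ is the preimage under $g_n$ of a clopen subset of $C_{n+1}$. Hence the projections $\mathbb{B}\to\Clop(C_n)$ are onto, and their duals are embeddings $i_n$ with $i_{n+1}\circ g_n=i_n$. The sets $T_n=i_n[C_n]$ increase. Their union is dense, since a non-zero element of $\mathbb{B}$ has a non-zero coordinate.

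Now assume the additional hypothesis, so that $T_m$ is a weak $P$-set of $T_{m+1}$ for every $m$. Fix $n$ and a countable $D\subset T\setminus T_n$. Choose clopen sets $O_k\supset T_{n+k}$ so that $O=\bigcap_kO_k$ misses the countable set $D\setminus\bigcup_mT_m$. For $m\geq n$ we construct a clopen subset $V_m$ of $T_m$ such that
$$
V_n=T_n,\qquad V_{m+1}\cap T_m=V_m,\qquad V_m\subset O\setminus D.
$$
Suppose that $V_m$ is given. It is a weak $P$-set of $T_{m+1}$, so it misses
$$
\cl{D\cap T_{m+1}}\ \cup\ (T_m\setminus V_m)\ \cup\ (T_{m+1}\setminus O).
$$
This set is closed, because all but finitely many $O_k$ contain $T_{m+1}$. Let $V_{m+1}$ be a clopen subset of $T_{m+1}$ that misses it and contains $V_m$.

By the definition of $\mathbb{B}$, there is a clopen $V\subset T$ with $V\cap T_m=V_m$ for all $m\geq n$. Since $\bigcup_mV_m$ is dense in $V$, we have $V\subset O$. Thus $V$ is a neighborhood of $T_n$ that misses $D$.
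\end{proof}

\begin{lemma}\label{shift}
Let $E$ be a compact ED space of weight $\leq\cc$, let $\{C_n:n<\omega\}$ be pairwise disjoint non-empty clopen subsets of $E$, and put $W=E\setminus\cl{\bigcup_nC_n}$. Suppose that $g:E\to E$ is continuous, is the identity on $W$, and maps each $C_n$ injectively into $C_{n+1}$. Then there are an embedding $h:E\to\omega^*$ and a permutation $f$ of $\omega$ with $f^*\circ h=h\circ g$. If each $g[C_n]$ is a weak $P$-set of $C_{n+1}$, then $h[E]$ can be taken to be a weak $P$-set.
\end{lemma}
\begin{proof}
Partition $\omega$ into infinite sets $B$ and $A_n$, $n\in\Z$. Fix a permutation $f$ that is the identity on $B$ and sends each $A_n$ onto $A_{n+1}$. Apply Lemma \ref{limit} to the maps $g\!\restriction_{C_n}$. By Theorem \ref{EDweak}, there are embeddings $\iota:T\to A_0^*$ and $h_W:W\to B^*$ onto weak $P$-sets. For $n<\omega$ let
$$
h_n=(f^*)^n\circ\iota\circ i_n:C_n\to A_n^*.
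$$
Since $E=\beta(W\oplus\bigoplus_nC_n)$, Lemma \ref{glue} gives an embedding $h$ of $E$ that extends $h_W$ and all the $h_n$. Under the additional hypothesis its range is a weak $P$-set. For $x\in C_n$,
$$
h(g(x))=(f^*)^{n+1}(\iota(i_{n+1}(g(x))))=(f^*)^{n+1}(\iota(i_n(x)))=f^*(h(x)).
$$
Also $h(g(x))=h(x)=f^*(h(x))$ for $x\in W$. So $h\circ g$ and $f^*\circ h$ agree on a dense set, and hence everywhere.
\end{proof}

\begin{thm}\label{nonrev}
A closed subspace $X$ of $\beta\omega$ is homeomorphic to $K_\filt$ for some non-reversible filter $\filt$ if and only if $X$ is infinite.
\end{thm}
\begin{proof}
If $K_\filt$ is finite, then $\filt$ is reversible by Lemma \ref{criterion}. Suppose that $X$ is infinite. Then there are a partition $\{B_{n,k}:n,k<\omega\}$ of $\omega$ and points $x_{n,k}\in X\cap\cl{B_{n,k}}$, where closures are taken in $\beta\omega$. Put $A_n=\bigcup_kB_{n,k}$ and $C_n=\cl{A_n}$.

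Let $g:\beta\omega\to\beta\omega$ be a continuous map that sends each $A_n$ bijectively onto $\{x_{n+1,k}:k<\omega\}$. Distinct integers are sent into the closures of distinct pieces of the partition. So disjoint subsets of $\omega$ have images with disjoint closures, and $g$ is injective. Also $g[C_n]\subset C_{n+1}$ and $g[\beta\omega]\subset X\setminus C_0$. As $x_{0,0}\in X\cap C_0$, we get $g[X]\subsetneq X$.

Take $h$ and $f$ from Lemma \ref{shift} with $E=\beta\omega$ and $W=\emptyset$. Then $f^*[h[X]]=h[g[X]]\subsetneq h[X]$, so the filter of $h[X]$ is not reversible.
\end{proof}

For ED spaces, the same lemma decides when the copy can be a weak $P$-set. The sufficient condition in \cite[Theorem 4.1]{DH} is the case of (b) below in which the subset is clopen.

\begin{thm}\label{nonrevweak}
For a compact ED space $X$ of weight $\leq\cc$, the following are equivalent.
\begin{itemize}
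\item[(a)] There is a non-reversible filter $\filt$ such that $K_\filt$ is a weak $P$-set homeomorphic to $X$.
\item[(b)] Some weak $P$-set of $X$ other than $X$ is homeomorphic to $X$.
\end{itemize}
\end{thm}
\begin{proof}
If $K_\filt$ is a weak $P$-set and $f^*[K_\filt]\subsetneq K_\filt$, then $f^*[K_\filt]$ is a weak $P$-set of $\omega^*$, and hence of $K_\filt$. So (a) implies (b).

Conversely, let $e:X\to X$ be an embedding onto a proper weak $P$-set. Choose a non-empty clopen $C_0$ with $e^{-1}[C_0]=\emptyset$. We extend it to a sequence of pairwise disjoint clopen sets with $e^{-1}[C_{n+1}]=C_n$. Given $C_0,\dots,C_n$, take a clopen $C$ with $e^{-1}[C]=C_n$ and put $C_{n+1}=C\setminus\bigcup_{k\leq n}C_k$. This works because $e^{-1}[\bigcup_{k\leq n}C_k]=\bigcup_{k<n}C_k$ misses $C_n$.

Let $g$ agree with $e$ on the clopen set $\cl{\bigcup_nC_n}$ and with the identity elsewhere. Each $g[C_n]$ is clopen in $e[X]$, so it is a weak $P$-set of $C_{n+1}$. Take $h$ and $f$ from Lemma \ref{shift}. Then $h[X]$ is a weak $P$-set, and $f^*[h[X]]=h[g[X]]\subset h[X\setminus C_0]\subsetneq h[X]$.
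\end{proof}

\begin{ques}\label{q1}
Are (a) and (b) equivalent for every weak $P$-set $X$ of $\omega^*$?
\end{ques}

\section{Reversible embeddings as weak $P$-sets}

We turn to the reversible half of the second problem of \cite{DH}, in a broader form.\vskip10pt

\begin{quote}
Which closed subspaces of $\beta\omega$ are homeomorphic to a weak $P$-set of $\omega^*$ whose filter is reversible?
\end{quote}\vskip10pt

We first find a sequence of copies in $\omega^*$ of the Stone space of a measure algebra such that no permutation moves a point of one copy into another. The given space is then placed in the closure of their union by way of a Lindel\"of $P$-space.

Kunen \cite{kunen-weak} (see also \cite{vM}) proved that there is a $\cc$ by $\cc$ \emph{independent linked family}. That is, for an index set $I$ of size $\cc$ there are sets $A^i_{\eta,n}\subset\omega$, for $i\in I$, $\eta<\cc$ and $1\leq n<\omega$, such that
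\begin{itemize}
\item $A^i_{\eta,n}\subset A^i_{\eta,n+1}$,
\item $\bigcap_{\eta\in\sigma}A^i_{\eta,n}$ is finite whenever $\sigma\in[\cc]^{n+1}$, and
\item $\bigcap_{i\in\tau}\bigcap_{\eta\in\sigma_i}(A^i_{\eta,n_i})^*\neq\emptyset$ whenever $\tau\subset I$ is finite, $n_i\geq1$ and $\sigma_i\in[\cc]^{n_i}$.
\end{itemize}
We call a set as in the last item a \emph{box over $J$} if $\tau\subset J$. For $\tau=\emptyset$ the box is $\omega^*$. We take for $I$ the ordinal sum $\cc+\cc$, and define a continuous map $\theta:\omega^*\to2^\cc$ into the Cantor cube by letting $\theta(p)(i)=1$ if and only if $A^i_{0,1}\in p$. The sets $A^i_{0,1}$ and $A^i_{1,1}$ are almost disjoint, so by independence and compactness $\theta$ maps every box over $I\setminus\cc$ onto $2^\cc$.

Say that a closed set $K\subset Y$ \emph{avoids ccc sets} if $\cl{C}\cap K=\emptyset$ for every ccc subspace $C$ of $Y\setminus K$. Such a set is a weak $P$-set. The next two lemmas are instances of known methods (\cite{kunen-weak}, \cite{vM16}, \cite{simon}, \cite{DvM}). We prove them in the form we need.

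\begin{lemma}\label{kunen}
Let $L$ be a non-empty compact $0$-dimensional space of weight $\leq\cc$, let $Y=\beta(\omega\times L)\setminus(\omega\times L)$, and let $\pi:Y\to\omega^*$ be induced by the projection. Suppose that $H\subset Y$ is closed with $\pi[H]=\omega^*$, and that $X\subset2^\cc$ is closed and ED. Then there is a closed $K\subset H$ that avoids ccc sets in $Y$ and is mapped homeomorphically onto $X$ by $\theta\circ\pi$.
\end{lemma}
\begin{proof}
Put $\varphi=\theta\circ\pi$. The clopen subsets of $Y$ are the sets $U^*=\cl{U}\cap Y$ with $U$ clopen in $\omega\times L$, and there are $\cc$ of them. We construct decreasing sequences of closed sets $K_\alpha\subset Y$ and of sets $J_\alpha\subset I$, for $\alpha<\cc$, such that
\begin{equation}\label{inv}
\varphi[K_\alpha\cap\pi^{-1}[Q]]=X\quad\text{for every box $Q$ over $J_\alpha$.}
\end{equation}
Start with $K_0=H\cap\varphi^{-1}[X]$ and $J_0=I\setminus\cc$. At limits take intersections, which preserves (\ref{inv}) by compactness. Each successor step will remove only finitely many indices, so no $J_\alpha$ is empty. To each successor step we assign either a clopen subset of $Y$ or a decreasing sequence of such sets, in such a way that each of these objects is assigned cofinally often.\vskip6pt

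\noindent{\it Case 1:} We are given a clopen set $B$. If (\ref{inv}) holds with $K_\alpha\cap B$ in place of $K_\alpha$, let $K_{\alpha+1}=K_\alpha\cap B$ and $J_{\alpha+1}=J_\alpha$. Otherwise, there are a finite $\tau\subset J_\alpha$ and a box $Q$ over $\tau$ with $\varphi[K_\alpha\cap B\cap\pi^{-1}[Q]]\neq X$. Let $K_{\alpha+1}=K_\alpha\cap\pi^{-1}[Q]$ and $J_{\alpha+1}=J_\alpha\setminus\tau$. Either way (\ref{inv}) is preserved, and $K_{\alpha+1}\subset B$ or $\varphi[K_{\alpha+1}\cap B]\neq X$.\vskip6pt

\noindent{\it Case 2:} We are given a decreasing sequence $\{U_n^*:n\geq1\}$. We may assume that the clopen sets $U_n\subset\omega\times L$ also decrease. Do nothing unless $K_\alpha\subset\bigcap_nU_n^*$. If this inclusion holds, pick $i\in J_\alpha$ and for $\eta<\cc$ put
$$
V_\eta=\bigcup_{n\geq1}\bigl(U_n\cap((A^i_{\eta,n}\setminus n)\times L)\bigr).
$$
The union is locally finite, so $V_\eta$ is clopen. For $n\geq1$ and $\sigma\in[\cc]^n$ we have
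\begin{equation}\label{ok}
U_n^*\cap\pi^{-1}\Bigl[\bigcap_{\eta\in\sigma}(A^i_{\eta,n})^*\Bigr]\ \subset\ \bigcap_{\eta\in\sigma}V_\eta^*\ \subset\ U_n^*.
\end{equation}
The first inclusion is immediate, as is the second for $n=1$. For $n>1$, the first coordinate of any point of $\bigcap_{\eta\in\sigma}V_\eta\setminus U_n$ lies in the finite set $\bigcap_{\eta\in\sigma}A^i_{\eta,n-1}$, which gives the second inclusion. Let $K_{\alpha+1}=K_\alpha\cap\bigcap_{\eta<\cc}V_\eta^*$ and $J_{\alpha+1}=J_\alpha\setminus\{i\}$. By compactness and the first inclusion in (\ref{ok}), condition (\ref{inv}) is preserved.\vskip6pt

Let $K=\bigcap_\alpha K_\alpha$, so that $\varphi[K]=X$. A proper closed subset of $K$ lies in a clopen set $B$ with $K\not\subset B$, and then $\varphi[K\cap B]\neq X$ by Case 1. Thus $\varphi\!\restriction_K$ is irreducible, and so it is a homeomorphism.

Finally, let $C\subset Y\setminus K$ be ccc. There is an increasing sequence $\{W_n:n\geq1\}$ of clopen sets missing $K$ such that $C\cap\bigcup_nW_n$ is dense in $C$. Since $\cc$ has uncountable cofinality, some $K_\alpha$ misses all the $W_n$. So Case 2 provides clopen sets $V_\eta^*\supset K$, $\eta<\cc$, such that each point of $W_n$ lies in $V^*_\eta$ for fewer than $n$ indices $\eta$.

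Fix $n$, and consider the sets $\sigma\subset\cc$ that are maximal subject to $C\cap W_n\cap\bigcap_{\eta\in\sigma}V_\eta^*\neq\emptyset$. They have fewer than $n$ elements. The corresponding intersections are pairwise disjoint open subsets of $C$, so there are only countably many such $\sigma$. Hence $V_\eta^*$ meets $C\cap W_n$ for only countably many $\eta$. It follows that some $V_\eta^*$ misses $C\cap\bigcup_nW_n$, and therefore misses $\cl{C}$.
\end{proof}

For the rest of this section, $M$ is the measure algebra of the Haar probability measure $\mu$ on the group $2^\cc$, and $Z$ is its Stone space. We identify $M$ with $\Clop(Z)$. Each element of $M$ is represented by a set that depends on countably many coordinates, and $Z$ is a compact, ccc, ED space of weight $\cc$.

\begin{lemma}\label{point}
The space $Z$ has a weak $P$-point.
\end{lemma}
\begin{proof}
The sets $\{x\in2^\cc:x\!\restriction_n=0,\ x(n)=1\}$, $n<\omega$, form a maximal antichain of $M$, and below each of them the algebra is isomorphic to $M$. So $Z$ is homeomorphic to $\beta(\omega\times Z)$, and we work in the latter space. Use the notation of Lemma \ref{kunen} with $L=Z$, and let
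$$
H=\bigcap\Bigl\{\Bigl(\bigcup_n\{n\}\times a_n\Bigr)^*:a_n\in M,\ \lim_n\mu(a_n)=1\Bigr\}.
$$
These sequences are eventually non-zero and are closed under finite meets, so $\pi[H]=\omega^*$ by compactness. Taking $X$ to be a singleton, we obtain a weak $P$-point $u$ of $Y$ with $u\in H$.

It remains to consider a countable $D\subset\omega\times Z$. Each point of $Z$ has clopen neighborhoods of arbitrarily small measure. By countable additivity, there are $a_n\in M$ with $\mu(a_n)>1-2^{-n}$ such that $\{n\}\times a_n$ misses $D$. Hence $\cl{D}\cap H=\emptyset$, and $u\notin\cl{D}$.
\end{proof}

Distinct types will come from the following counting argument. The sets $Z_n$ play the role of the weak $P$-points of different types in the proof of \cite[Theorem 3.2]{DH}.

\begin{lemma}\label{copies}
Let $\{A_n:n<\omega\}$ be a partition of $\omega$ into infinite sets. There are weak $P$-sets $Z_n\subset A_n^*$ homeomorphic to $Z$ such that, for every $N\subset\omega$ and every permutation $f$,
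$$
f^*\Bigl[\,\cl{\textstyle\bigcup_{n\in N}Z_n}\,\Bigr]\cap\cl{\textstyle\bigcup_{n\notin N}Z_n}=\emptyset.
$$
\end{lemma}
\begin{proof}
The cube $2^\cc$ contains a copy of $Z\times2^\cc$, and hence more than $\cc$ pairwise disjoint copies of $Z$. Apply Lemma \ref{kunen} to each of them, with $L$ a singleton and $H=\omega^*$. This gives a family $\mathcal{K}$ of more than $\cc$ pairwise disjoint copies of $Z$ in $\omega^*$, all of which avoid ccc sets.

Let $K,K'\in\mathcal{K}$ and let $f$ be a permutation. The set $f^*[K]\setminus K'$ is open in $f^*[K]$, so it is ccc and its closure misses $K'$. Therefore $f^*[K]\cap K'$ is open in $f^*[K]$. As $f^*[K]$ is ccc, it meets only countably many members of $\mathcal{K}$.

Call $K$ and $K'$ related if $f^*[K]\cap K'\neq\emptyset$ for some $f$. This relation is symmetric, and each $K$ is related to at most $\cc$ members of $\mathcal{K}$. So we can choose pairwise unrelated $K_n\in\mathcal{K}$, $n<\omega$. Since $K_n\neq\omega^*$, some permutation carries $K_n$ onto a set $Z_n\subset A_n^*$. The sets $Z_n$ avoid ccc sets, and $f^*[Z_n]\cap Z_m=\emptyset$ for all $n\neq m$ and all $f$.

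Given $N$ and $f$, the sets $\bigcup_{n\in N}f^*[Z_n]$ and $\bigcup_{n\notin N}Z_n$ are disjoint, $\sigma$-compact and ccc. Each is a union of sets that avoid ccc sets, so each misses the closure of the other. Now apply Lemma \ref{lindelof}(a).
\end{proof}

A $P$-space is a space whose $G_\delta$ sets are open. If $\Sigma$ is a $P$-space, then $\beta\Sigma$ is the Stone space of $\Clop(\Sigma)$. Van Douwen embedded $P$-spaces in ED spaces by translating a single point of the absolute of a Cantor cube (see \cite{DvM-dowker} and \cite{HvM}). We apply his idea to a weak $P$-point of $Z$.

\begin{lemma}\label{translate}
If $\Sigma$ is a Lindel\"of $P$-space with at most $\cc$ clopen sets, then $\beta\Sigma$ is homeomorphic to a weak $P$-set of $Z$.
\end{lemma}
\begin{proof}
We may assume that $\beta\Sigma\subset2^\cc$. The group $2^\cc$ acts on $M$ by translations, and so it acts on $Z$ by the homeomorphisms $z\mapsto x+z=\{x+a:a\in z\}$. The map $\rho:Z\to2^\cc$ dual to the inclusion $\Clop(2^\cc)\subset M$ satisfies $\rho(x+z)=x+\rho(z)$. Translating the point from Lemma \ref{point}, we get a weak $P$-point $u$ with $\rho(u)=0$. Define $s:\Sigma\to Z$ by $s(x)=x+u$.

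Suppose that $a\in M$ depends only on the coordinates in a countable set $S$. We have $a\in s(x)$ if and only if $x+a\in u$, and this depends only on $x\!\restriction_S$. So $\{x\in\Sigma:a\in s(x)\}$ is a union of $G_\delta$ sets of $\Sigma$, and is open. Thus $s$ is continuous.

The extension $\beta s:\beta\Sigma\to Z$ is an embedding, because $\rho\circ\beta s$ is the identity on $\Sigma$ and hence on $\beta\Sigma$. Its range is the closure of $s[\Sigma]$, which is a Lindel\"of set of weak $P$-points. Lemma \ref{lindelof}(b) finishes the proof.
\end{proof}

Following \cite{CD}, let $\mathcal{A}'(\kappa)$ be the statement that there are finite-to-one functions $e_S:S\to\omega$, one for each countable $S\subset\kappa$, such that any two of them disagree at only finitely many points of their common domain. Koszmider \cite{kosz} proved in ZFC that $\mathcal{A}'(\kappa)$ holds for all $\kappa<\aleph_\omega$, and he showed that it consistently holds for all $\kappa$ (see also \cite{CD}).

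The next lemma is the main step. Coherent countable approximations were used to define copies of $\omega^*$ in \cite{dow-copy} and \cite{DvM}. Here the approximations cohere only modulo the given filter, and this lets us separate the copy from countable sets that lie over the rest of $\beta\omega$.

\begin{lemma}\label{section}
Let $\G$ be a filter on $\omega$. Assume that $\G$ has a base of size $<\aleph_\omega$, or that $\mathcal{A}'(\cc)$ holds. Then there are a Lindel\"of $P$-space $\Sigma$ with at most $\cc$ clopen sets and an embedding $j$ of $K_\G$ onto a weak $P$-set of $\beta(\omega\times\Sigma)$ such that $\pi\circ j$ is the identity. Here $\pi:\beta(\omega\times\Sigma)\to\beta\omega$ extends the projection.
\end{lemma}
\begin{proof}
Fix a cardinal $\kappa$ with $\omega_1\leq\kappa\leq\cc$ and a base $\B$ of $\G$ such that $|\B|\leq\kappa$, $\mathcal{A}'(\kappa)$ holds, and either $\kappa<\aleph_\omega$ or $\kappa=\cc$. In both cases $[\kappa]^{\leq\omega}$ has a cofinal subset of size $\kappa$. So there is a family $\Lambda$ of at most $\kappa$ non-empty countable subsets of $\B$ such that each countable subset of $\B$ is contained in a member of $\Lambda$. Enumerate each $\lambda\in\Lambda$ as $\{B^\lambda_k:k<\omega\}$ and put
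$$
\varphi_\lambda(n)=\min(\{n\}\cup\{k:n\notin B_k^\lambda\}).
$$
These functions have the following properties.
\begin{itemize}
\item[(i)] $\varphi_\lambda(n)\leq n$ for all $n$.
\item[(ii)] $\{n:\varphi_\lambda(n)\geq k\}\in\G$ for all $k$.
\item[(iii)] If $B\in\lambda$, then $\varphi_\lambda$ is bounded on $\omega\setminus B$.
\end{itemize}
Let $\Gamma=\Lambda\times\omega_1$. Since $|\Gamma|\leq\kappa$, we can fix functions $e_S$, for countable $S\subset\Gamma$, as in $\mathcal{A}'(\kappa)$.\vskip6pt

\noindent{\it The space.} Let $\Sigma=[\Gamma]^{<\omega}$. The basic neighborhoods of $s\in\Sigma$ are the sets $\{s':s'\cap S=s\cap S\}$ with $S\subset\Gamma$ countable. They are clopen, and $\Sigma$ is a Hausdorff $P$-space of weight $\leq\cc$.

We check by induction that each $[\Gamma]^{\leq k}$ is Lindel\"of, the case $k=0$ being trivial. In an open cover of $[\Gamma]^{\leq k+1}$, a member containing the point $\emptyset$ contains all $s\in[\Gamma]^{\leq k+1}$ that miss some fixed countable $S$. The remaining points lie in the images of $[\Gamma]^{\leq k}$ under the countably many continuous maps $s\mapsto s\cup\{\gamma\}$, $\gamma\in S$. So there is a countable subcover. Thus $\Sigma$ is Lindel\"of. Each clopen set is then a countable union of basic sets, so $|\Clop(\Sigma)|\leq\cc$.

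Put $P=\omega\times\Sigma$, and view the points of $\beta P$ as ultrafilters of $\Clop(P)$. Say that a countable $S\subset\Gamma$ supports $C\subset P$ if membership of $\pair{n,s}$ in $C$ depends only on $n$ and $s\cap S$. Since $P$ is Lindel\"of, a set is clopen if and only if it has such a support.\vskip6pt

\noindent{\it The embedding.} For countable $S\subset\Gamma$ and $n<\omega$, let
$$
t_S(n)=\{\pair{\lambda,\alpha}\in S:e_S(\lambda,\alpha)\leq\varphi_\lambda(n)\}.
$$
This set is finite by (i), because $e_S$ is finite-to-one. If $S\subset T$ are countable, then
\begin{equation}\label{coherent}
\{n:t_T(n)\cap S=t_S(n)\}\in\G.
\end{equation}
Indeed, $e_S$ and $e_T$ disagree at only finitely many $\pair{\lambda,\alpha}\in S$. For each of these pairs, (ii) shows that the set of $n$ for which $\varphi_\lambda(n)$ exceeds both values belongs to $\G$.

For $p\in K_\G$ and a clopen $C\subset P$ with support $S$, declare
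$$
C\in j(p)\quad\text{if and only if}\quad\{n:\pair{n,t_S(n)}\in C\}\in p.
$$
By (\ref{coherent}), enlarging $S$ does not affect this condition, so it is independent of the support chosen. Finitely many clopen sets have a common support, so $j(p)$ is an ultrafilter. The definition shows that $j:K_\G\to\beta P$ is continuous and that $A\times\Sigma\in j(p)$ exactly when $A\in p$. So $\pi\circ j$ is the identity and $j$ is an embedding.

For countable $S\subset\Gamma$ and for $\gamma\in\Gamma$, consider the clopen sets
$$
L_S=\{\pair{n,s}:s\cap S=t_S(n)\}\quad\text{and}\quad V_\gamma=\{\pair{n,s}:\gamma\in s\}.
$$
They belong to $j(p)$ for every $p\in K_\G$. For $L_S$ use the support $S$, and for $V_\gamma$ use the support $\{\gamma\}$ together with (ii).\vskip6pt

\noindent{\it The range is a weak $P$-set.} Let $D\subset\beta P\setminus j[K_\G]$ be countable. Put $D_0=\{d\in D:\pi(d)\in K_\G\}$ and $D_1=D\setminus D_0$.

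For $d\in D_0$ we have $d\neq j(\pi(d))$, so there is a clopen set $C_d\in d\setminus j(\pi(d))$. Let $S$ be a common support of all these sets. We claim that $L_S\notin d$ for all $d\in D_0$. Indeed,
$$
L_S\cap C_d\subset\{n:\pair{n,t_S(n)}\in C_d\}\times\Sigma.
$$
So $L_S\in d$ would give $\{n:\pair{n,t_S(n)}\in C_d\}\in\pi(d)$. This says that $C_d\in j(\pi(d))$, a contradiction.

For $d\in D_1$ choose $B_d\in\B\setminus\pi(d)$. Fix one $\lambda\in\Lambda$ that contains all the sets $B_d$. By (iii), $\varphi_\lambda$ is bounded on $\omega\setminus B_d$, say by $k_d$. Let
$$
\Gamma_d=\{\gamma\in\{\lambda\}\times\omega_1:V_\gamma\in d\}.
$$
Since $D_1$ is countable, there is $\gamma_0\in\{\lambda\}\times\omega_1$ that belongs to no finite $\Gamma_d$. There is also a countable $T\subset\{\lambda\}\times\omega_1$ that has infinite intersection with every infinite $\Gamma_d$.

Let $d\in D_1$. If $\Gamma_d$ is finite, then $V_{\gamma_0}\notin d$. If $\Gamma_d$ is infinite, then, as $e_T$ is finite-to-one, there is $\gamma\in T\cap\Gamma_d$ with $e_T(\gamma)>k_d$. For $n\notin B_d$ we then have $\gamma\notin t_T(n)$, so
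$$
L_T\cap V_\gamma\cap((\omega\setminus B_d)\times\Sigma)=\emptyset.
$$
The last two of these three sets belong to $d$, and hence $L_T\notin d$.

We have shown that $L_S\cap L_T\cap V_{\gamma_0}$ belongs to every point of $j[K_\G]$ and to no point of $D$. Therefore $\cl{D}\cap j[K_\G]=\emptyset$.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a compact space that satisfies one of the following conditions.
\begin{itemize}
\item[(a)] $X$ embeds in $\omega^*$ as a weak $P$-set. This includes all compact ED spaces of weight $\leq\cc$.
\item[(b)] $X$ is homeomorphic to $K_\G$ for a filter $\G$ with a base of size $<\aleph_\omega$.
\item[(c)] $X$ embeds in $\beta\omega$ and $\mathcal{A}'(\cc)$ holds, as it does when $\cc<\aleph_\omega$.
\end{itemize}
Then $X$ is homeomorphic to a weak $P$-set $K_\filt$ of $\omega^*$ that has distinct types. In particular, $K_\filt$ is nowhere dense, and $\filt$ and all filters extending it are reversible.
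\end{thm}
\begin{proof}
In cases (b) and (c) we may assume that $X=K_\G$ for a filter $\G$ to which Lemma \ref{section} applies. Take $\Sigma$ and $j$ from that lemma, and take the sets $Z_n$ from Lemma \ref{copies}. By Lemma \ref{translate}, we can embed $\{n\}\times\beta\Sigma$ as a weak $P$-set of $Z_n$, and hence of $\omega^*$. Since $\beta(\omega\times\Sigma)=\beta(\omega\times\beta\Sigma)$, Lemma \ref{glue} gives an embedding $h$ of $\beta(\omega\times\Sigma)$ onto a weak $P$-set of $\omega^*$ with $h[\{n\}\times\Sigma]\subset Z_n$ for all $n$. By transitivity, $K=h[j[X]]$ is a weak $P$-set of $\omega^*$ homeomorphic to $X$.

Let $p,q\in X$ be distinct and choose $N\in p\setminus q$. Then $j(p)$ is in the closure of $N\times\Sigma$ and $j(q)$ is in the closure of $(\omega\setminus N)\times\Sigma$. So
$$
h(j(p))\in\cl{\textstyle\bigcup_{n\in N}Z_n}\quad\text{and}\quad h(j(q))\in\cl{\textstyle\bigcup_{n\notin N}Z_n}.
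$$
By Lemma \ref{copies}, no permutation sends the first point to the second. Thus $K$ has distinct types, and we let $\filt$ be its filter.

For case (a), apply case (b) to the filter of cofinite sets. We get a homeomorphism from $\omega^*$ onto a weak $P$-set $R$ of $\omega^*$ that has distinct types. It carries a weak $P$-set copy of $X$ onto a weak $P$-set of $R$. This image is a weak $P$-set of $\omega^*$, and it has distinct types because $R$ does.
\end{proof}

The theorem cannot be proved with $P$-sets in place of weak $P$-sets, even when $X$ is a point, since consistently there are no $P$-points \cite{wimmers}. The principle $\mathcal{A}'(\aleph_\omega)$ may fail \cite{CD}, so our argument does not answer the following.

\begin{ques}\label{q2}
Is it provable in ZFC that every closed subspace of $\beta\omega$ embeds in $\omega^*$ as a weak $P$-set?
\end{ques}

By case (a), a positive answer would give the full conclusion of Theorem \ref{main} for all these spaces.

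\section{Towers without separability}

A tower of height $\cc$ is a sequence $\{T_\alpha:\alpha<\cc\}$ of infinite subsets of $\omega$ that decreases modulo finite sets and has no infinite pseudo-intersection. By \cite[Theorem 5.2]{DH}, under $\MA$ each separable compact ED space is homeomorphic to $K_\filt$ for a reversible filter $\filt$ generated by such a tower. We replace separability by the necessary condition that the weight be at most $\cc$.

We only assume $\pp=\cc$, which follows from $\MA$ and implies that $\cc$ is regular. By Bell's theorem \cite{bell}, it also implies that for any fewer than $\cc$ dense subsets of a $\sigma$-centered poset there is a filter meeting them all. Recursive constructions of $P$-sets with a prescribed algebra of clopen sets go back to \cite{kunen-some} and \cite{BFM}. We approximate the graph of the embedding, which makes it easy to obtain distinct types as well.

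Call a subset of a compact $0$-dimensional space \emph{small} if it is an intersection of fewer than $\cc$ clopen sets. Let $X$ be compact and $0$-dimensional. For $R\subset\omega^*\times X$, let $\dom R$ be its projection to $\omega^*$ and let $R^x=\{p:\pair{p,x}\in R\}$. Call $R$ \emph{total} if $R^x\neq\emptyset$ for all $x\in X$. A clopen subset of $\omega^*\times X$ is a finite union of clopen rectangles, so it has clopen projections and finitely many distinct sections. Projections commute with downward directed intersections of compact sets. Hence both projections of a small set are small.

\begin{lemma}\label{split}
Assume $\pp=\cc$, and let $R_0,R_1\subset\omega^*\times X$ be small and total. Then there are disjoint $A_0,A_1\subset\omega$ such that, for $i<2$, $A_i^*\subset\dom R_i$ and $A_i^*\cap R_i^x\neq\emptyset$ for all $x\in X$.
\end{lemma}
\begin{proof}
Write $R_i$ as the intersection of a downward directed family $\mathcal{N}_i$ of fewer than $\cc$ clopen sets. The filter $\G_i$ of $\dom R_i$ has a base of size $<\cc$. Choose a family $\mathcal{S}_i$ of fewer than $\cc$ subsets of $\omega$ such that
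$$
\{S^*:S\in\mathcal{S}_i\}=\{N^x:N\in\mathcal{N}_i,\ x\in X\}.
$$
Since $N^x\supset R_i^x\neq\emptyset$, each $S\in\mathcal{S}_i$ has infinite intersection with each member of $\G_i$.

Consider the tuples $\pair{s_0,s_1,G_0,G_1}$ where $s_0,s_1$ are disjoint finite subsets of $\omega$ and $G_i\in\G_i$. A tuple $\pair{s_0',s_1',G_0',G_1'}$ extends this one if $s_i\subset s_i'\subset s_i\cup G_i$ and $G_i'\subset G_i$ for $i<2$. This poset is $\sigma$-centered. For $G$ in the chosen base of $\G_i$, the conditions with $G_i\subset G$ are dense. For $S\in\mathcal{S}_i$ and $m<\omega$, the conditions with $s_i\cap S\not\subset m$ are dense.

Take a filter meeting all these sets, and let $A_i$ be the union of the sets $s_i$ that appear in it. Then $A_0\cap A_1=\emptyset$, each $A_i$ is almost contained in every member of $\G_i$, and $A_i\cap S$ is infinite for all $S\in\mathcal{S}_i$. So $A_i^*\subset\dom R_i$, and $A_i^*$ meets $N^x$ for all $N\in\mathcal{N}_i$ and $x\in X$. By compactness, it meets each $R_i^x$.
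\end{proof}

\begin{thm}\label{tower}
Assume $\pp=\cc$. Let $X$ be a compact $0$-dimensional space of weight $\leq\cc$ in which any two disjoint open sets that are unions of fewer than $\cc$ clopen sets have disjoint closures. Then there is a filter $\filt$, generated by a tower of height $\cc$, such that $K_\filt$ is a $P$-set that is homeomorphic to $X$ and has distinct types. So $\filt$ and all filters extending it are reversible.

This applies to every compact ED space of weight $\leq\cc$ and, under CH, to every closed subspace of $\beta\omega$.
\end{thm}
\begin{proof}
Let $\{\pair{B_\alpha,V_\alpha,f_\alpha}:\alpha<\cc\}$ list all triples consisting of a subset of $\omega$, a clopen subset of $X$ and a permutation of $\omega$. We construct a decreasing sequence of total sets $R_\alpha\subset\omega^*\times X$, where $R_\alpha$ is an intersection of at most $|\alpha|+\omega$ clopen sets, together with sets $T_\alpha\subset\omega$. We require the following.
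\begin{itemize}
\item[(a)] For each $x\in X$, the set $R_{\alpha+1}^x$ is contained in $B_\alpha^*$ or is disjoint from it.
\item[(b)] If $x\in V_\alpha$ and $y\in X\setminus V_\alpha$, then $f_\alpha^*[R_{\alpha+1}^x]\cap R_{\alpha+1}^y=\emptyset$.
\item[(c)] $\dom R_{\alpha+1}\subset T_\alpha^*\subset\dom R_\alpha$.
\end{itemize}
Let $R_0=\omega^*\times X$. At limits take intersections, which are total by compactness.

Suppose that $R_\alpha$ is given. The sets
$$
O_0=\{x:R_\alpha^x\subset B_\alpha^*\}\quad\text{and}\quad O_1=\{x:R_\alpha^x\cap B_\alpha^*=\emptyset\}
$$
are disjoint. Their complements are projections of small sets, so each of them is a union of fewer than $\cc$ clopen sets. Hence there is a clopen $U\subset X$ that contains $O_0$ and misses $O_1$. Then
$$
R'=R_\alpha\cap\bigl((B_\alpha^*\times U)\cup((\omega\setminus B_\alpha)^*\times(X\setminus U))\bigr)
$$
is small and total. Apply Lemma \ref{split} to $\{\pair{f_\alpha^*(p),x}:\pair{p,x}\in R'\}$ and $R'$, in this order, to obtain $A_0$ and $A_1$. Put $T_\alpha=f_\alpha^{-1}[A_0]\cup A_1$ and
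$$
R_{\alpha+1}=R'\cap\bigl(((f_\alpha^{-1}[A_0])^*\times V_\alpha)\cup(A_1^*\times(X\setminus V_\alpha))\bigr).
$$
Both $(f_\alpha^{-1}[A_0])^*$ and $A_1^*$ are contained in $\dom R'$ and meet every section $(R')^x$. So $R_{\alpha+1}$ is total and (c) holds. Condition (a) holds by the definition of $R'$, and (b) holds because $A_0\cap A_1=\emptyset$. This completes the recursion.

The set $R=\bigcap_\alpha R_\alpha$ is closed and total. By (a), each $R^x$ consists of a single point $h(x)$. The map $h:X\to\omega^*$ has closed graph, so it is continuous. By (b), $f^*(h(x))\neq h(y)$ for all $x\neq y$ and all permutations $f$, including the identity. Thus $h$ is an embedding and $K=h[X]$ has distinct types.

By (c), the sets $T_\alpha^*$ decrease, and their intersection is $\dom R=K$. By compactness, the sets $T_\alpha$ generate the filter $\filt$ of $K$ modulo finite sets. They have no infinite pseudo-intersection because $K$ is nowhere dense, so they form a tower. Since $\cc$ is regular and uncountable, $K$ is a $P$-set.

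Finally, in an ED space all disjoint open sets have disjoint closures. Under CH the hypothesis on $X$ concerns only disjoint cozero sets, so it holds in every closed subspace of $\beta\omega$.
\end{proof}

\end{document}
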